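\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wh}[1]{\widehat{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{PR}[theorem]{Proposition}
\newtheorem{CN}[theorem]{Conjecture}

\title{Seymour's GCD conjecture for ideal clutters\\ with covering number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clutter is \emph{ideal} if its set covering polyhedron is integral. Seymour conjectured that, for an ideal clutter, the integers $k$ for which there is a $\frac1k$-integral optimal fractional packing have greatest common divisor $1$ or $2$. This is stronger than his Dyadic Conjecture. We prove it whenever the minimum weight covers have at most two elements, and in particular for covering number two. Behind the result is an analogue of Lov\'asz's matching lattice theorem: the lattice generated by any cube-ideal set contains twice every integral vector in its linear hull. We also give a sharp bound for clean clutters, and prove the Local Dyadic Conjecture for covering number two. The main step shows that the exponent of the lattice can grow, when passing from minors to the clutter itself, only if the optimal packings are supported on a simplex.
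\end{abstract}

\section{Introduction}

A \emph{clutter} $\cC$ on a finite ground set $E$ is a family of subsets, called \emph{members}, none of which contains another. A \emph{cover} is a subset of $E$ meeting every member. For $\cC\notin\{\emptyset,\{\emptyset\}\}$ and $w\in\Z_+^E$, consider the dual linear programs
\begin{align*}
&\min\{w^\top x: x(C)\geq 1~\forall C\in\cC,\ x\geq\0\} \tag{P}\\
&\max\Big\{\1^\top y: \textstyle\sum_{C\ni e}y_C\leq w_e~\forall e\in E,\ y\geq\0\Big\}. \tag{D}
\end{align*}
The clutter is \emph{ideal} if the feasible region of (P) is an integral polyhedron. Both programs then have value $\tau(\cC,w)$, the minimum weight of a cover. The \emph{covering number} is $\tau(\cC):=\tau(\cC,\1)$. A \emph{fractional packing} is a feasible solution of (D) for $w=\1$.

\emph{Which denominators does an optimal solution of} (D) \emph{need?} The positive integers $k$ for which (D) has a $\frac1k$-integral optimal solution are closed under addition. They therefore include all large multiples of their greatest common divisor, which we denote by $g(\cC,w)$.

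\begin{CN}[Seymour; see \cite{Schrijver}, \S79.3e]\label{gcd-CON}
If $\cC$ is ideal, then $g(\cC,w)\in\{1,2\}$.
\end{CN}

Seymour's \emph{Dyadic Conjecture} predicts that (D) has an optimal solution whose denominators are powers of two, that is, that $g(\cC,w)$ is a power of two. Abdi, Cornu\'ejols, Guenin and Tun\c{c}el \cite{TDD} showed that this is a question about lattices: it asks that the elementary divisors of certain matrices of tight constraints be powers of two. It is known for several graphic families, including ideal clutters of odd cycles \cite{GG}, $T$-joins \cite{ACP} and dijoins \cite{GH}. It is also known when members and minimal covers share at most three elements \cite{GT}, and when $\tau(\cC,w)=2$ \cite{clean}. The last result is the closest to ours. Its proof may lose a factor of two at every step of an induction, so it gives no absolute bound on $g(\cC,w)$. We show that for ideal clutters this factor is lost at most once.

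\subsection{Minimum covers with two elements}

Following \cite{CGM}, a clutter has the \emph{$Q_6$ property} if it has four members such that every element lies in exactly two of them, and each of the six pairs arises in this way. The name comes from the ideal clutter $Q_6$ of triangles of $K_4$, for which $g(Q_6,\1)=2$.

\begin{theorem}[proved in \S\ref{sec:packings}]\label{main}
Let $\cC$ be an ideal clutter and $w\in\Z_+^E$. Suppose every minimum weight cover has at most two elements of positive weight, as is the case if $\tau(\cC,w)\leq 2$. Then {\rm (D)} has a $\frac1k$-integral optimal solution for every sufficiently large even $k$, so $g(\cC,w)\in\{1,2\}$. If no minor of $\cC$ has the $Q_6$ property, then $g(\cC,w)=1$.
\end{theorem}

\subsection{The lattice of a cube-ideal set}

A set $S\subseteq\{0,1\}^n$ is \emph{cube-ideal} if its convex hull is described by $\0\leq x\leq\1$ and inequalities of the form $\sum_{i\in I}x_i+\sum_{j\in J}(1-x_j)\geq1$, with $I,J$ disjoint. Equivalently \cite{cuboids}, its \emph{cuboid} is ideal; this is the clutter on $2n$ elements with incidence vectors $(s,\1-s)$, $s\in S$. Examples include the cycle space of a graph, and the strong orientations of a graph.

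\begin{theorem}[proved in \S\ref{sec:packings}]\label{cube}
Let $S$ be a nonempty cube-ideal set, let $\Lambda$ be the lattice generated by the vectors $(1,s)$, $s\in S$, and let $v$ be an integral vector in the linear hull of $\Lambda$. Then $2v\in\Lambda$. Moreover, $v\in\Lambda$ if, and only if, $v$ is congruent modulo $2$ to a vector of $\Lambda$.
\end{theorem}

In other words, every elementary divisor of the matrix with rows $(1,s)$ is $1$ or $2$. Lov\'asz's matching lattice theorem \cite{Lovasz} has the same conclusion for perfect matchings, where the Petersen graph is responsible for the factor two. Theorem~\ref{cube} was known when $S$ is a binary space, from the theory of cycle lattices of binary matroids \cite{LS,Goddyn}. Our proof needs no graph or matroid.

\subsection{Clean clutters and integral corners}

A clutter is \emph{clean} if every minor with covering number at least two has a fractional packing of value two. Abdi and Lee \cite{AL} characterized these clutters by excluded minors, namely the deltas and the blockers of extended odd holes. Ideal clutters and binary clutters are clean. We write $G(\cC)$ for the graph on $E$ whose edges are the covers of size two, and $\mathbb{L}_7$ for the clutter of lines of the Fano plane.

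\begin{theorem}[proved in \S\ref{sec:packings}]\label{clean-thm}
Let $\cC$ be a clean clutter with $\tau(\cC)\geq2$, and suppose $G(\cC)$ has $r$ components. There is a power of two $m\leq\max\{1,\frac{r+1}{2}\}$ such that $\cC$ has a $\frac1k$-integral fractional packing of value two for every sufficiently large multiple $k$ of $m$. If $\cC$ has no $\mathbb{L}_7$ minor, then one can take $m\leq 2$.
\end{theorem}

The bound is attained for every $r=2^j-1$ with $j\geq 2$; see \S\ref{sec:larger}.

A vertex of a polyhedron is an \emph{integral corner} if it is integral and so are all adjacent vertices. The \emph{Local Dyadic Conjecture} of Alghasi, Guenin and Tun\c{c}el \cite{AGT} replaces idealness by the assumption that the optimal face of (P) contains an integral corner. They proved it for binary clutters at corners of small degeneracy. We obtain the following case, for arbitrary clutters and arbitrary degeneracy.

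\begin{theorem}[proved in \S\ref{sec:corners}]\label{local}
Let $\cC$ be a clutter and $w\in\Z_+^E$. If {\rm (P)} has optimal value at most two, attained at an integral corner, then $g(\cC,w)\in\{1,2\}$. In particular, {\rm (D)} has a dyadic optimal solution.
\end{theorem}

These results fall short of Seymour's conjectures in two respects. First, the threshold for $k$ depends on the instance, so his question of whether $k=4$ always suffices stays open even for covering number two. (For binary clutters this case is settled in \cite{ACHL}.) Second, the Dyadic Conjecture stays open for larger minimum covers. There we prove only the following.

\begin{PR}[proved in \S\ref{sec:larger}]\label{primes}
If $\cC$ is ideal and a prime $p$ divides $g(\cC,w)$, then $\binom{p+2}{2}\leq|E|$.
\end{PR}

\section{Carriers and covers of size two}\label{sec:carriers}

Call $Z\subseteq E$ a \emph{carrier} if it contains a member. For disjoint $I,J\subseteq E$, the \emph{minor} $\cC\setminus I/J$ is the clutter on $E-(I\cup J)$ in which $Z$ is a carrier if and only if $Z\cup J$ is a carrier of $\cC$. A set $B$ is a cover of this minor if and only if $B\cup I$ is a cover of $\cC$. Minors of ideal clutters are ideal \cite{Schrijver}, and minors of clean clutters are clean. We allow the clutter $\{\emptyset\}$ as a minor; it has no cover, is ideal, and has $\tau=\infty$.

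\begin{LE}\label{mixtures}
(1) If $\cC$ is ideal, then every $x\in[0,1]^E$ with $x(B)\geq1$ for all covers $B$ is a convex combination of incidence vectors of carriers.
(2) If $\cC$ is clean and $\tau(\cC)\geq2$, then $\frac12\1$ is such a convex combination, and every carrier used meets every edge of $G(\cC)$ exactly once.
\end{LE}
\begin{proof}
In both cases some convex combination of members is dominated by the given vector. For {\bf (1)} apply LP duality with weights $x$, and for {\bf (2)} halve a fractional packing of value two. Adding elements to the sets, one element at a time and with suitable probabilities, gives equality. Finally, a carrier meets each edge of $G(\cC)$ at least once, and in (2) it does so once on average.
\end{proof}

For the rest of this section and the next two, $\cC$ is a clean clutter with $\tau(\cC)\geq2$, and $G:=G(\cC)$. By Lemma~\ref{mixtures}(2), $G$ is bipartite. The two colour classes of a connected subgraph are its \emph{sides}; a single vertex $e$ has sides $\{e\}$ and $\emptyset$. For a component of $G$, the next lemma is a standard tool (see \cite{clean,ACS}). We need it for other connected subgraphs too.

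\begin{LE}\label{fix}
Let $U,V$ be the sides of a connected subgraph of $G$, and $K:=U\cup V$. If no edge of $G$ joins $V$ to $E-K$, then $\tau(\cC\setminus V/U)\geq2$.
\end{LE}
\begin{proof}
A random carrier as in Lemma~\ref{mixtures}(2) meets $K$ in $U$ or in $V$, each with probability $\frac12$. Hence
\begin{equation}\tag{$*$}
\text{no side of a connected subgraph of $G$ is a cover.}
\end{equation}
It remains to show that $V\cup\{e\}$ is not a cover, for $e\in E-K$. If $e$ has a neighbour in $K$, then that neighbour is in $U$. So $V\cup\{e\}$ is a side of a connected subgraph, and $(*)$ applies. Otherwise, let $\cC'$ be the minor on $K$ obtained by deleting $e$ and contracting the other elements of $E-K$. Then $\tau(\cC')\geq2$, and the edges of our subgraph are edges of $G(\cC')$. By $(*)$ for $\cC'$, the set $V$ is not a cover of $\cC'$, so $V\cup\{e\}$ is not a cover of $\cC$.
\end{proof}

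\section{The Span Lemma}\label{sec:span}

For $Z\subseteq E$, put $\wh Z:=(1,\chi_Z)\in\Z\times\Z^E$. For a spanning subgraph $H$ of $G$, define
\begin{align*}
\cZ(H)&:=\{Z: Z\text{ is a carrier meeting every edge of $H$ exactly once}\},\\
\Lambda(H)&:=\text{the lattice generated by }\{\wh Z:Z\in\cZ(H)\},\\
L(H)&:=\{(t,z)\in\Z\times\Z^E: z_u+z_v=t\text{ for every edge $uv$ of }H\}.
\end{align*}
The family $\cZ(H)$ is nonempty by Lemma~\ref{mixtures}(2), and $\Lambda(H)\subseteq L(H)$. Each $Z\in\cZ(H)$ meets each component of $H$ in one of its sides. For a component with sides $U,V$, put $d_U:=(0,\chi_U-\chi_V)$, so that $d_V=-d_U$.\footnote{A side is always understood together with its component, which matters when the side is empty.} Any one $\wh Z$ with $Z\in\cZ(H)$, together with one vector $d_U$ per component, forms a basis of $L(H)$. The vector $c:=(2,\1)$ belongs to every $L(H)$.

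The next lemma identifies the linear hull of $\Lambda(H)$, and shows that making fewer covers tight creates no new torsion.

\begin{LE}[Span Lemma]\label{span}
For every spanning subgraph $H$ of $G$, there is a graph $\overline H$ with $H\subseteq\overline H\subseteq G$ such that $\cZ(\overline H)=\cZ(H)$ and $L(\overline H)=\Lambda(H)+L(G)$. Consequently, if $mL(G)\subseteq\Lambda(G)$ for an integer $m$, then $mL(\overline H)\subseteq\Lambda(H)$.
\end{LE}
\begin{proof}
Fix a bipartition $(X,Y)$ of $G$. Define a digraph on the components of $H$, with an arc $K\to K'$ whenever $K\neq K'$ and an edge of $G$ joins $K\cap X$ to $K'\cap Y$. For $Z\in\cZ(H)$, let $t_K=1$ if $Z\cap K=K\cap X$, and $t_K=0$ if $Z\cap K=K\cap Y$. An edge from $K\cap X$ to $K'\cap Y$ contains $t_K+1-t_{K'}$ elements of $Z$. This number is at least $1$, so $t_K\geq t_{K'}$.

Let $\overline H$ consist of the edges of $G$ whose ends lie in the same strong component of the digraph. Since $t$ is constant on each strong component, $\cZ(\overline H)=\cZ(H)$. We may therefore assume that $H=\overline H$. This means that the digraph is acyclic and $H$ contains every edge of $G$ with both ends in one component of $H$. Clearly $L(H)\supseteq\Lambda(H)+L(G)$. We prove the reverse inclusion by induction on the number of components of $H$.

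If $H=G$, there is nothing to prove. Otherwise, choose a source $K$ of the digraph that has an outgoing arc. Let $K'$ be its first out-neighbour in a topological order, and let $xy$ be an edge with $x\in K\cap X$ and $y\in K'\cap Y$. Obtain $H'$ from $H$ by adding all edges of $G$ between $K$ and $K'$. Merging $K$ and $K'$ creates no directed cycle, so $H'=\overline{H'}$. Moreover, $L(H')$ is the kernel in $L(H)$ of the integral linear form
$$s(t,z):=z_x+z_y-t.$$

Put $U:=K\cap X$ and $V:=K\cap Y$. As $K$ is a source, no edge of $G$ joins $V$ to $E-K$, so $\tau(\cC\setminus V/U)\geq2$ by Lemma~\ref{fix}. By Lemma~\ref{mixtures}(2), this minor has a carrier $Z'$ that contains $y$ and meets every edge of $H-K$ exactly once. Then $Z:=Z'\cup U$ belongs to $\cZ(H)$ and $s(\wh Z)=1$. Hence $L(H)=L(H')+\Z\wh Z$. By induction, $L(H')=\Lambda(H')+L(G)\subseteq\Lambda(H)+L(G)$, which gives the inclusion.

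The last assertion follows because $\Lambda(G)\subseteq\Lambda(H)$.
\end{proof}

\section{The Doubling Lemma}\label{sec:doubling}

Let $r$ be the number of components of $G$. For a component with sides $U,V$, put $\cC_U:=\cC\setminus V/U$ and $G_U:=G(\cC_U)$. This minor is clean, and $\tau(\cC_U)\geq2$ by Lemma~\ref{fix}. Lattices attached to subgraphs of $G_U$ are always taken with respect to $\cC_U$.

The first assertion below is the halving argument of \cite{clean}. The second, which describes when the factor two is needed, is the main new step.

\begin{LE}[Doubling Lemma]\label{doubling}
Suppose $r\geq1$, and let $m$ be a positive integer with $mL(G_U)\subseteq\Lambda(G_U)$ for both sides $U$ of every component of $G$. Then $2mL(G)\subseteq\Lambda(G)$. If $mL(G)\not\subseteq\Lambda(G)$, then
\begin{enumerate}
\item[(1)] $r$ is odd, $G$ has no isolated vertex, and every $G_U$ has at most $\frac{r-1}2$ components,
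\item[(2)] $\cZ(G)$ consists of $r+1$ members of $\cC$, and the vectors $\wh Z$, $Z\in\cZ(G)$, are linearly independent,
\item[(3)] $\sum_{Z\in\cZ(G)}\wh Z=\frac{r+1}2\,c$, and $\frac{r+1}{2}$ does not divide $m$.
\end{enumerate}
\end{LE}
\begin{proof}
Write $L:=L(G)$ and $\Lambda:=\Lambda(G)$. Fix a component $K$ with sides $U,V$. The graph $H_U:=G-K$ is a spanning subgraph of $G_U$; let $\overline{H_U}$ be given by the Span Lemma for $\cC_U$. The linear map $\iota(t,z):=(t,z+t\chi_U)$, where $z$ is extended by zeros to $K$, sends $L(H_U)$ injectively into $L$. It identifies $\cZ(H_U)$ with
$$\cZ_U:=\{Z\in\cZ(G):Z\cap K=U\}.$$
Put $M_U:=\iota(L(\overline{H_U}))$. Then $M_U$ contains $\wh Z$ for every $Z\in\cZ_U$, and the Span Lemma gives
\begin{equation}\label{eq:M}
mM_U\subseteq\Lambda.
\end{equation}

As $\iota(2,\1)=c+d_U$, we have $m(c+d_U)\in\Lambda$. Exchanging $U$ and $V$ gives $m(c-d_U)\in\Lambda$. Let $\theta$ be the class of $mc$ in $L/\Lambda$. Then
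\begin{equation}\label{eq:theta}
2\theta=0,\qquad\text{and}\qquad md_U\equiv\theta\pmod\Lambda\quad\text{for both sides $U$ of every component of $G$.}
\end{equation}
The vectors $d_U$ generate $L/\Lambda$. So $2mL\subseteq\Lambda$, and $mL\subseteq\Lambda$ if $\theta=0$. Assume from now on that $\theta\neq0$.

{\bf (1)} If $e$ is isolated in $G$, Lemma~\ref{mixtures}(2) gives $Z\in\cZ(G)$ avoiding $e$. Then $Z\cup\{e\}\in\cZ(G)$, so $d_{\{e\}}\in\Lambda$, contrary to \eqref{eq:theta}.

Now let $Q$ be a component of $\overline{H_U}$, made up of $q$ components of $G$. The difference of the two sides of $Q$ gives a vector $d\in M_U$ which is a sum of $q$ vectors $d_{U'}$, one for each of those components. By \eqref{eq:M} and \eqref{eq:theta}, $0\equiv md\equiv q\theta$, so $q$ is even. Thus the $r-1$ components of $G-K$ are grouped into parts of even size. Hence $r$ is odd and $\overline{H_U}$ has at most $\frac{r-1}2$ components. The same bound holds for its supergraph $G_U$.

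{\bf (2)} Let $W_U$ be the real linear hull of $\{\wh Z:Z\in\cZ_U\}$. By the bound just obtained,
$$\dim W_U\leq\operatorname{rank}M_U\leq1+\tfrac{r-1}2=\tfrac{r+1}2,$$
and the same holds for $W_V$. On the other hand, $W_U+W_V$ is the linear hull of $\Lambda$, which has dimension $r+1$ because $2mL\subseteq\Lambda$. Therefore
\begin{equation}\label{eq:join}
W_U\cap W_V=\{\0\}\qquad\text{and}\qquad\dim W_U=\dim W_V=\tfrac{r+1}2.
\end{equation}
Consider a linear dependency $\sum_Z a_Z\wh Z=\0$ on $\cZ(G)$. By \eqref{eq:join}, the terms with $Z\in\cZ_U$ form a dependency by themselves. This holds for both sides of every component. Given $Z_0\in\cZ(G)$, go through the components $K$ in turn, each time keeping only the terms with $Z\cap K=Z_0\cap K$. At the end $a_{Z_0}\wh{Z_0}=\0$, so $a_{Z_0}=0$. The vectors are thus independent, and there are $r+1$ of them. As $G$ has no isolated vertex, removing an element from $Z\in\cZ(G)$ leaves a set that misses an edge of $G$. So $Z$ is a member.

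{\bf (3)} By \eqref{eq:join} and independence, $|\cZ_U|=\frac{r+1}2$ for every side $U$. So every element lies in exactly $\frac{r+1}2$ sets of $\cZ(G)$, which is the identity. It gives $\frac{r+1}2c\in\Lambda$, whereas $mc\notin\Lambda$.
\end{proof}

The simplices arising here have been studied by Abdi, Cornu\'ejols and Superdock \cite{ACS}. They proved the following.
\begin{quote}
\emph{Let $\cC$ be clean with $\tau(\cC)=2$, and suppose $G(\cC)$ has no isolated vertex. If the members occurring in fractional packings of value two are the vertices of a simplex of dimension more than three, then $\cC$ has an $\mathbb L_7$ minor.}
\end{quote}
We use this only for the statement about $\mathbb L_7$. For ideal clutters there is a direct argument.

\begin{LE}\label{small-simplex}
If $\cC$ is ideal and conclusions (2) and (3) of the Doubling Lemma hold, then $r=3$ and $\cC$ has the $Q_6$ property.
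\end{LE}
\begin{proof}
Pick $Z\in\cZ(G)$ and let $x:=\frac23\1-\frac13\chi_Z$. Then $x(B)=1$ for every cover of size two, and $x(B)\geq1$ for every larger cover. By Lemma~\ref{mixtures}(1), $x$ is a convex combination of carriers, and these must lie in $\cZ(G)$. By (2) and (3), the unique expression of $(1,x)=\frac23c-\frac13\wh Z$ in terms of $\cZ(G)$ gives $\wh Z$ the coefficient
$$\frac4{3(r+1)}-\frac13.$$
This is nonnegative, so $r\leq3$. Since $\frac{r+1}2$ is an integer not dividing $m$, we get $r=3$.

Each of the three components now splits the four members of $\cZ(G)$ into two pairs. The three splittings are distinct, for otherwise $\Lambda(G)$ would have rank less than four. So all six pairs occur.
\end{proof}

\begin{theorem}\label{lattice}
Let $\cC$ be a clean clutter with $\tau(\cC)\geq2$. Then $mL(G)\subseteq\Lambda(G)$ for a power of two $m\leq\max\{1,\frac{r+1}2\}$. If $\cC$ is ideal, or has no $\mathbb L_7$ minor, then $2L(G)\subseteq\Lambda(G)$. If $\cC$ is ideal and no minor has the $Q_6$ property, then $L(G)=\Lambda(G)$.
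\end{theorem}
\begin{proof}
We use induction on $|E|$. If $E=\emptyset$, then $\cC=\{\emptyset\}$ and $L(G)=\Lambda(G)=\Z$. So let $r\geq1$. All the hypotheses pass to the minors $\cC_U$, and each $G_U$ has at most $r-1$ components.

For the first assertion, let $m'$ be the largest of the powers of two that induction supplies for the minors $\cC_U$. If $m'L(G)\subseteq\Lambda(G)$, take $m=m'$. Otherwise the Doubling Lemma gives $r\geq3$, and each $G_U$ has at most $\frac{r-1}2$ components. Then $m'\leq\frac{r+1}4$, and we take $m=2m'$.

For the second, apply the Doubling Lemma with $m=2$. If $2L(G)\not\subseteq\Lambda(G)$, then $r\geq5$ by (1) and (3). For an ideal clutter this contradicts Lemma~\ref{small-simplex}. In any case, by (2) and (3), the members occurring in fractional packings of value two are exactly those of $\cZ(G)$, and they form a simplex of dimension $r$. So $\cC$ has an $\mathbb L_7$ minor, by the theorem quoted above.

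For the third, apply the Doubling Lemma with $m=1$, followed by Lemma~\ref{small-simplex}.
\end{proof}

\section{From lattices to packings}\label{sec:packings}

The following familiar observation plays the role that the Density Lemma has in \cite{TDD}.

\begin{LE}\label{multiples}
Let $v,a^1,\ldots,a^N$ be integral vectors, and $m$ a positive integer. Suppose $v$ is a combination of $a^1,\ldots,a^N$ with all coefficients positive, and $mv$ is an integral combination of them. Then $kv$ is a nonnegative integral combination of them for every sufficiently large multiple $k$ of $m$.
\end{LE}
\begin{proof}
The positive coefficients can be chosen rational, so $hmv=\sum_i\alpha_ia^i$ for some positive integers $h,\alpha_i$. Write $mv=\sum_i\beta_ia^i$ with integers $\beta_i$. If $k=(qh+j)m$ with $0\leq j<h$, then $kv=\sum_i(q\alpha_i+j\beta_i)a^i$. The coefficients are nonnegative once $q$ is large.
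\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\tau:=\tau(\cC,w)$; we may assume $\tau>0$. Delete the elements of weight $0$, and contract those of weight at least $\tau$. A solution of (D) of value $\tau$ for this minor lifts to one for $\cC$ with the same denominators, because a contracted element receives load at most $\tau$. So it suffices to treat an ideal clutter in which $0<w_e<\tau$ for all $e$, every cover has weight at least $\tau$, and every cover of weight $\tau$ has two elements. Such a clutter has covering number at least two.

Let $H$ be the spanning subgraph of $G$ formed by the covers of weight $\tau$. By Lemma~\ref{mixtures}(1), the convex hull of $\cZ(H)$ is
$$\{x\in[0,1]^E: x(B)\geq1\text{ for all covers }B,\text{ with equality for the edges of }H\}.$$
The point $w/\tau$ belongs to this polytope and satisfies all its other inequalities strictly, so it lies in the relative interior. Hence $v:=(\tau,w)$ is a combination of all the vectors $\wh Z$, $Z\in\cZ(H)$, with positive coefficients. In particular $v\in L(\overline H)$. By Theorem~\ref{lattice} and the Span Lemma, $2v\in\Lambda(H)$, and $v\in\Lambda(H)$ if no minor has the $Q_6$ property.

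By Lemma~\ref{multiples}, for every large even $k$ (respectively, every large $k$) there is a list of $k\tau$ carriers using each element $e$ exactly $kw_e$ times. Replace each carrier by a member inside it, and give each entry of the list weight $\frac1k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cube}]
A coordinate that is constant on $S$ is equal to $0$, or to the first entry, throughout the linear hull. We may therefore drop it. The cuboid of $S$ is then an ideal clutter with covering number at least two. Let $H$ be the perfect matching formed by its $n$ complementary pairs, so that $\cZ(H)$ is the cuboid itself. The map $(t,z)\mapsto(t,z,t\1-z)$ identifies $\Lambda$ with $\Lambda(H)$ and sends $v$ into $L(\overline H)$. Theorem~\ref{lattice} and the Span Lemma give $2v\in\Lambda$.

If $v\equiv u\pmod2$ for some $u\in\Lambda$, then applying this to $\frac12(v-u)$ gives $v\in\Lambda$. The converse is trivial.
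\end{proof}

\begin{proof}[Proof of Theorem~\ref{clean-thm}]
We may assume $r\geq1$. By Lemma~\ref{mixtures}(2) for $\cC_U$, the vector $c+d_U$ lies in the cone generated by $\{\wh Z:Z\in\cZ(G)\}$, for both sides $U$ of every component. These $2r$ vectors span the linear hull of $L(G)$, and their average is $c$. So $c$ lies in the relative interior of the cone, and is a positive combination of all its generators. Apply Lemma~\ref{multiples} to $c$, with $m$ from Theorem~\ref{lattice}, and replace carriers by members as before.
\end{proof}

\section{Integral corners}\label{sec:corners}

An integral corner with at most two elements of positive weight gives rise to an ideal subclutter that supports all optimal solutions of (D).

\begin{proof}[Proof of Theorem~\ref{local}]
Let $\chi_B$ be the optimal integral corner, and let $B^+$ be the set of elements of $B$ of positive weight. Then $|B^+|\leq2$, and we may assume $B^+\neq\emptyset$. Put
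$$\cD:=\{C\in\cC: C\cap B=\{b\}\text{ for some }b\in B^+\}.$$
By complementary slackness, every optimal solution of (D) is supported on $\cD$. So (D) has the same optimal solutions for $\cD$ as for $\cC$. By Theorem~\ref{main}, it suffices to show that $\cD$ is ideal. To this end, let $x\in[0,1]^E$ satisfy $x(C)\geq1$ for all $C\in\cD$. We show that $x$ dominates a convex combination of covers of $\cD$.

Define $u$ by $u_e:=x_e$ for $e\notin B$, $u_b:=x_b-1$ for $b\in B^+$, and $u_b:=0$ for $b\in B-B^+$. Then $u_e\geq0$ for $e\notin B$, and $u(C)\geq0$ for every $C\in\cC$ with $|C\cap B|=1$. Thus $u$ lies in the tangent cone of the feasible region of (P) at $\chi_B$. This cone is generated by the edge directions at $\chi_B$, and the unbounded edges have unit vectors as directions. Since $\chi_B$ is an integral corner, there are covers $B_i$ of $\cC$ and numbers $\mu_i\geq0$ with $u\geq\sum_i\mu_i(\chi_{B_i}-\chi_B)$. Consequently,
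$$\sum_{i:\,e\in B_i}\mu_i\leq x_e\quad(e\notin B),\qquad\qquad\sigma_b:=\sum_{i:\,b\notin B_i}\mu_i\geq1-x_b\quad(b\in B^+).$$

Give each $i$ an interval $I_i$ of length $\mu_i$ so that, for each $b\in B^+$, the intervals with $b\notin B_i$ partition $[0,\sigma_b)$. This is possible because $|B^+|\leq2$: place first the intervals of the sets $B_i$ disjoint from $B^+$, and then continue separately for each $b$. For $\xi$ uniform in $[0,1)$, let
$$N:=\{b\in B^+:\xi\geq\sigma_b\}\ \cup\bigcup_{i:\,\xi\in I_i}(B_i-B).$$
Each element $e$ belongs to $N$ with probability at most $x_e$. Let $C\in\cD$ with $C\cap B=\{b\}$. If $\xi\geq\sigma_b$, then $b\in N$. Otherwise $\xi\in I_i$ for some $i$ with $b\notin B_i$, and then $B_i-B$ meets $C$. So $N$ is always a cover of $\cD$, as required.
\end{proof}

\section{Projective geometries and larger covers}\label{sec:larger}

The sharpness of Theorem~\ref{clean-thm} is shown by the projective geometries of \cite{ACS}. Let $j\geq2$, take the ground set $(\mathbb F_2^j-\{\0\})\times\mathbb F_2$, and take the members $C_s:=\{(a,a^\top s):a\neq\0\}$ for $s\in\mathbb F_2^j$. This clutter is binary, hence clean. Its covers of size two are the $r=2^j-1$ pairs $\{(a,0),(a,1)\}$. A fractional packing $y$ of value two saturates every element, so $\sum_sy_s(-1)^{a^\top s}=0$ for all $a\neq\0$. By Fourier inversion, $y_s=2^{1-j}$ for all $s$. Every admissible denominator is therefore a multiple of $\frac{r+1}2$. For $j=2$ the clutter is $Q_6$, so the factor two in Theorems~\ref{main} and~\ref{cube} is necessary.

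When minimum covers are larger, fixing one element no longer leads to an instance of the same kind, and the identity behind \eqref{eq:theta} is unavailable. We finish with the bound that remains, whose first step is the slack argument of \cite{GT}.

\begin{proof}[Proof of Proposition~\ref{primes}]
We may assume $\tau:=\tau(\cC,w)>0$. Let $P$ be the convex hull of the carriers, described in Lemma~\ref{mixtures}(1). The \emph{index} of a face is the index of the lattice generated by its vectors $\wh Z$ among the integral vectors in their linear hull. Consider the minimal face containing the point $(\min\{w_e/\tau,1\})_{e\in E}$. By Lemma~\ref{multiples}, $g(\cC,w)$ divides its index. So there is an inclusion-minimal face $F$ whose index is divisible by $p$. It is not a vertex.

Let $s$ be an integral linear form that vanishes on the vectors $\wh Z$ of a facet of $F$. Then $p$ divides $s(\wh Z)$ for every vertex $Z$ of $F$. Indeed, for every integral $v$ in the linear hull of $F$, the vector $s(\wh Z)v-s(v)\wh Z$ lies in the linear hull of the facet, whose index is prime to $p$. If $p$ did not divide $s(\wh Z)$, the index of $F$ would be prime to $p$ as well.

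It follows that a coordinate which is constant on a facet of $F$ is constant on $F$. Hence every facet is defined by a cover $B$, and $|B\cap Z|\geq p+1$ for each vertex $Z$ of $F$ outside the facet. Moreover, each $e\in B\cap Z$ lies in a vertex of the facet, which meets $B$ only in $e$. These vertices together with $Z$ are affinely independent, so $d:=\dim F\geq p+1$.

Take a chain of faces $F_0\subset\cdots\subset F_d=F$ with $\dim F_j=j$, and put $F_{-1}:=\emptyset$. For each $j$, choose a vertex $Z_j\in F_j-F_{j-1}$, and a cover $B_j$ defining a facet of $F$ that contains $F_{j-1}$ but not $Z_j$. The sets $Z_j\cap B_j$ have size at least $p+1$. Any two share at most one element, since $|Z_i\cap B_j|=1$ for $i<j$. Their union therefore has at least $(p+1)+p+\cdots+1=\binom{p+2}2$ elements.
\end{proof}

\end{document}
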